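\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\claim}[1]{\underline{\textbf{Claim #1}}}
\newcommand{\pfclaim}[1]{\underline{Proof of Claim #1}}

\title{On the Spectral Gap of Orbital Graphs and of Products of Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the spectral gap of every Cayley graph of a direct product of non-abelian simple groups of bounded order. It is comparable to the least proportion of generators lying outside a proper subgroup, and the constant does not depend on the number of factors. This gives the spectral gap of every orbital graph of a primitive group with socle $T^k$, up to a factor depending only on $T$. For simple diagonal groups with $T$ of Lie type, not a Suzuki or Ree group, the factor depends only on the rank. We also show that $O(\log k)$ random elements of $T^k$ give an expander, and that every connected Cayley graph of $T^k$ has diameter $O(k)$.
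\end{abstract}

\section{Introduction}

Let $G$ be a primitive permutation group on a finite set $\Omega$. Each orbit of $G$ on the $2$-element subsets of $\Omega$ is the edge set of a connected vertex-transitive graph. These are the \textit{orbital graphs} of $G$, and the largest of their diameters is the \textit{orbital diameter} $orbdiam(G)$.

Unless $G$ is affine, its socle is a transitive group $T^k$ with $T$ non-abelian simple. Liebeck, Macpherson and Tent \cite{LMT} studied the families of primitive groups of bounded orbital diameter, and explicit estimates for affine and classical groups appear in \cite{MS,MR}. For simple diagonal groups, Rekv\'enyi \cite{Re} proved a lower bound linear in $k$, and an upper bound linear in $k$ for $G=T^k.S_k$. The dependence of the latter on $T$ was made sharp in \cite{DLR}. In this paper we treat each orbital graph separately, for all groups with non-abelian socle, and we determine its spectral gap. The gap governs the edge expansion of the graph, and it bounds both the diameter and the mixing time of the random walk. Our answer comes from a theorem about arbitrary generating sets of $T^k$.

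We recall the simple diagonal actions. Here $k\ge2$ and $\Omega$ is the set of right cosets in $T^k$ of $D=\{(t,\dots,t):t\in T\}$. The stabilizer of the point $D$ consists of maps which permute the coordinates and apply one automorphism of $T$ to all of them. We write $\bar G\le S_k$ for the group induced on the coordinates. It is primitive when $k\ge3$.

Our results compare the following quantities.

\begin{definition}
\begin{enumerate}
\item Let $\mu$ be a symmetric probability measure on a finite group $M\neq1$. Define $\gap(\mu)=1-\lambda_2$, where $\lambda_2$ is the second largest eigenvalue, counted with multiplicity, of convolution by $\mu$. Define
$$\delta(\mu)=\min\{\mu(M\setminus K): K \text{ a proper subgroup of } M\}.$$
\item Let $\Gamma$ be an orbital graph of a primitive group with socle $M$, and let $\omega$ be a vertex. Define $\gap(\Gamma)$ in the same way, using the normalized adjacency matrix. Define $\delta(\Gamma)$ to be the least proportion of the neighbours of $\omega$ lying outside $\Delta$, where $\Delta\ne\Omega$ ranges over the blocks for $M$ that contain $\omega$.
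\end{enumerate}
\end{definition}

The inequality $\gap(\mu)\le2\delta(\mu)$ always holds. Our main theorem says that in a product of simple groups of bounded order, subgroups are the only obstruction to expansion.

\begin{theorem*}[\ref{main}]
There is an absolute constant $C$ such that the following holds. Let $M=T_1\times\dots\times T_k$, where the $T_i$ are non-abelian simple groups of order at most $N$. Then every symmetric probability measure $\mu$ on $M$ satisfies
$$N^{-C}\delta(\mu)\le\gap(\mu)\le2\delta(\mu).$$
\end{theorem*}

A maximal subgroup of $M$ contains all but at most two of the factors. So, for bounded $N$, a Cayley graph of $M$ is an expander exactly when its projections to all pairs of factors are expanders. This is a spectral form of the classical fact that a subgroup of $M$ which maps onto every pair of factors equals $M$. It follows that $O(\log k)$ random elements give an expander (Corollary \ref{cayley}). This is the right order, since $T^k$ cannot be generated by fewer than $\log k/\log|T|$ elements. The Alon--Roichman theorem \cite{AR} requires a number of elements linear in $k$.

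Particular expanding generating sets for powers of simple groups of Lie type have been constructed by Kassabov \cite{Ka}, using property (T), and recently by Lubotzky and Shomroni \cite{LuS}. Salehi Golsefidy and Srinivas \cite{GS} compare the gap of a measure on a product of two groups with the gaps of its projections. Gowers and Viola \cite{GV} and Derksen and Viola \cite{DV} obtain mixing on powers of quasirandom groups from uniformity on few coordinates. To our knowledge, no lower bound for the gap that is independent of $k$ was known for general measures, or for $O(\log k)$ random elements.

For primitive groups we obtain the following.

\begin{theorem*}[\ref{orbital}, \ref{rank}]
Let $\Gamma$ be an orbital graph of a primitive group $G$ with non-abelian socle $T^k$. Then
$$|T|^{-C}\delta(\Gamma)\le\gap(\Gamma)\le2\delta(\Gamma)$$
with $C$ absolute. Suppose that $G$ is of simple diagonal type, and that $T$ is of Lie type of rank at most $r$ and is not a Suzuki or Ree group. Then $|T|^{-C}$ can be replaced by a positive constant depending only on $r$.
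\end{theorem*}

In the simple diagonal case $\delta(\Gamma)$ can be read off from a single edge (Lemma \ref{formula}). For example, suppose that $\bar G$ is $2$-transitive and $\{D,Dy\}$ is an edge. Then $\delta(\Gamma)$ is the proportion of pairs $\{i,j\}$ with $y_i\ne y_j$.

Our last result is a diameter bound that holds however small the gap is.

\begin{theorem*}[\ref{diameter}, \ref{orbdiam}]
With $M$ and $N$ as above, every connected Cayley graph of $M$ has diameter at most $N^{14}k$. In particular, a primitive group of twisted wreath type with socle $T^k$ has orbital diameter between $k$ and $|T|^{14}k$.
\end{theorem*}

The bounds of Babai and Seress \cite{BS} and Dona \cite{Do} for such products are cubic in $k$, although they depend more favourably on the factors.

\textbf{Remark} Theorem \ref{main} fails for metabelian groups of exponent $6$. In $C_3\wr C_2^d$, let $\mu$ be the average of the uniform measures on the top group and on one factor of the base group. Then $\delta(\mu)\ge1/4$, while the all-ones vector in the natural monomial representation shows that $\gap(\mu)\le2^{-d}$. Some dependence on $N$ is also needed, as one sees by generating $A_n$ with a $3$-cycle and a long cycle. We have not determined whether $\gap(\mu)$ is within an absolute constant of the least gap of its projections to pairs, nor whether Theorem \ref{rank} holds for the Suzuki and Ree groups.

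\section{Preliminary Results}

We use the following published results. The first two depend on the classification of finite simple groups.

\begin{theorem}\label{known}
Let $T$ be a non-abelian finite simple group.
\begin{enumerate}
\item $T$ is generated by two elements and has even order, and there are at most two simple groups of order $|T|$.
\item \cite{LOST} Every element of $T$ is a commutator.
\item \cite{GPSS} If $T$ is of Lie type of rank at most $r$ and $X\subseteq T$ with $|X|\ge2$, then $T$ is a product of $O_r(\log|T|/\log|X|)$ conjugates of $X$.
\end{enumerate}
\end{theorem}

All representations are complex, finite-dimensional and unitary. We say that $g$ \textit{moves} a vector $v$ by $\|gv-v\|$. This quantity is subadditive in $g$, and is the same for $g$ and $g^{-1}$. For a subgroup $H$, let $P_H=|H|^{-1}\sum_{h\in H}h$ be the projection onto the $H$-fixed vectors. Then $\|v-P_Hv\|\le\max_{h\in H}\|hv-v\|$. If $P_H=0$ and $\|v\|=1$, the average of $\|hv-v\|^2$ over $H$ is $2$, so some element of $H$ moves $v$ by at least $\sqrt2$.

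The number $\gap(\mu)$ is the minimum of $\frac12\sum_g\mu(g)\|gv-v\|^2$ over unit vectors $v$ in non-trivial irreducible representations. For $\tau>0$ put
$$\mu_\tau=e^{-\tau}\sum_{n\ge0}\frac{\tau^n}{n!}\mu^{*n}.$$
If $v$ is a unit eigenvector of $\mu$ with eigenvalue $1-\gamma$, then
\begin{equation}\label{heat}
\E_{g\sim\mu_\tau}\|gv-v\|^2=2(1-e^{-\tau\gamma})\le2\tau\gamma.
\end{equation}

\begin{lemma}\label{crude}
For a symmetric probability measure $\mu$ on a finite group $H\ne1$ we have $|H|^{-3}\delta(\mu)\le\gap(\mu)\le2\delta(\mu)$.
\end{lemma}
\begin{proof}
For $K<H$, the function $1_K-|K|/|H|$ has Rayleigh quotient $\mu(H\setminus K)/(1-|K|/|H|)$. This gives the upper bound.

For the lower bound assume $\delta(\mu)>0$. The elements of measure less than $\delta(\mu)/|H|$ have total measure less than $\delta(\mu)$, so the remaining elements generate $H$. Every element of $H$ is a product of fewer than $|H|$ of them. Hence one of them moves a given unit vector of a non-trivial irreducible representation by at least $\sqrt2/|H|$.
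\end{proof}

For $B\subseteq I$ and $t\in T$, let $t_B\in T^I$ have entry $t$ on $B$ and $1$ elsewhere. The next lemma uses nested commutators in the manner of \cite{MaRh,BS}. A \textit{word} may involve inverses.

\begin{lemma}\label{words}
Let $M=\prod_{i\in I}T_i$ be a product of non-abelian simple groups, let $T$ be a factor of largest order, and let $T=\langle x,y\rangle$. Given $a,b\in M$, let $A$ be the set of $i\in I$ for which some isomorphism $T\to T_i$ sends $(x,y)$ to $(a_i,b_i)$. Use these isomorphisms to identify $\prod_{i\in A}T_i$ with $T^A$.

Given $s_1,\dots,s_m\in M$ with $m\ge0$, partition $A$ according to the value of $(s_{1,i},\dots,s_{m,i})\in T^m$. Then for every part $R$ and every $t\in T$, the element $t_R$ of $M$ is a word of length at most $|T|^{2m+9}$ in $a,b,s_1,\dots,s_m$.
\end{lemma}
\begin{proof}
Let $F$ be free of rank $m+2$. Let $\psi_i:F\to T_i$ send the free generators to $a_i,b_i,s_{1,i},\dots,s_{m,i}$. For $i\in R$ these are all the same surjection $\chi:F\to T$. If $\ker\psi_j=\ker\chi$, then $\psi_j$ is $\chi$ followed by an embedding $T\to T_j$. This embedding is onto because $|T_j|\le|T|$, and so $j\in R$.

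Let $j\notin R$. The subgroup $\ker\psi_j$ has index at most $|T|$ and differs from $\ker\chi$, so it is not contained in $\ker\chi$. One of its Schreier generators, which have length less than $2|T|$, therefore has non-trivial image under $\chi$. Conjugate this generator by words of length less than $|T|$, and multiply at most $|T|$ such conjugates. We find that every element of $T$ is the image under $\chi$ of a word of length at most $4|T|^2$ in $\ker\psi_j$.

Suppose that two normal subgroups of $F$ each contain words of length at most $\ell$ whose images under $\chi$ cover $T$. By Theorem \ref{known}(2), their intersection contains such words of length at most $4\ell$. By Theorem \ref{known}(1), there are $n\le|T|^{m+3}$ distinct kernels $\ker\psi_j$. Intersecting them along a balanced binary tree gives the required word, of length at most $4n^2\cdot4|T|^2\le|T|^{2m+9}$.
\end{proof}

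\section{Random partitions}

In this section $T$ is a non-abelian simple group and $I$ is a non-empty finite set. A \textit{family} is a possibly empty set $\cA$ of pairwise disjoint non-empty subsets of $I$. Let $T^{\cA}$ be the subgroup of $T^I$ generated by the elements $t_B$ with $t\in T$ and $B\in\cA$, and write $P_{\cA}$ for $P_{T^{\cA}}$. For families $\cA$ and $\cR$, let $\cA\wedge\cR$ be the family of non-empty sets $B\cap R$ with $B\in\cA$ and $R\in\cR$. Put $\theta=15/16$.

We first bound an angle between spaces of fixed vectors. Such angles were used to prove property (T) in \cite{DJ,EJ}.

\begin{lemma}\label{angle}
Let $\cR$ and $\cR'$ be partitions of a set $B\subseteq I$. In any representation of $T^I$, put $p=P_{\cR}$, $p'=P_{\cR'}$ and $e=P_{\cR\wedge\cR'}$. Then
$$\|(p-e)(p'-e)\|\le\theta\qquad\text{and}\qquad 1-e\le16\big((1-p)+(1-p')\big).$$
\end{lemma}
\begin{proof}
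The group $T^{\cR\wedge\cR'}$ contains $T^{\cR}$ and $T^{\cR'}$, so we may work in one of its irreducible representations. The trivial representation presents no difficulty. In any other we have $e=0$, and there is a member $R\cap R'$ of $\cR\wedge\cR'$ such that the normal subgroup $\{t_{R\cap R'}:t\in T\}$ fixes no non-zero vector.

Let $v$ and $v'$ be unit vectors in the images of $p$ and $p'$, and let $\epsilon=\|v-v'\|$. For $x,y\in T$, the element $x_R$ fixes $v$, and $y_{R'}$ moves $v$ by at most $2\epsilon$. So $[x,y]_{R\cap R'}=[x_R,y_{R'}]$ moves $v$ by at most $4\epsilon$. Theorem \ref{known}(2) now gives $4\epsilon\ge\sqrt2$. Hence $\operatorname{Re}\langle v,v'\rangle=1-\epsilon^2/2\le\theta$, which proves the first inequality. The second follows from $\|p+p'\|\le1+\|pp'\|\le1+\theta$.
\end{proof}

The following theorem is the main step of the paper. Its proof begins with a second moment computation of the kind used in Garland's method \cite{Ga,Op}. Used directly, that computation loses a constant factor each time the partition is refined. We show that the loss is cancelled exactly if each part is discarded with probability $\theta$. Since a part splits into many smaller ones, the resulting branching process survives with probability bounded away from zero.

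\begin{theorem}\label{core}
There is an absolute constant $\eta>0$ such that the following holds. Let $\cR$ be a random partition of $I$ in which any two distinct points lie in the same part with probability at most $\eta$. Take a representation of $T^I$ in which none of the simple factors fixes a non-zero vector. Then
$$\|\E P_{\cR}\|\le\tfrac{127}{128}.$$
\end{theorem}
\begin{proof}
Choose $K\ge1$ such that $(m+1)\theta^{m/2}\le1/3$ whenever $m+1>2K$. Choose an integer $b\ge\max(4K,256)$, and put $\eta=1/(200b^2)$. For a family $\cA$ define
$$\alpha(\cA)=\|\E P_{\cA\wedge\cR}\|\le1.$$
We must bound $\alpha(\{I\})$.

\claim{1} Suppose $\alpha(\cA)>1/2$. There is a random partition $\cR^*$, whose law has density at most $2$ with respect to that of $\cR$, such that
$$\alpha(\cA)\le\E\,\alpha(\cB\wedge\cR^*).$$
Here $\cB$ is independent of $\cR^*$, and is obtained from $\cA$ by discarding each member independently with probability $\theta$.

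\pfclaim{1} Write $\alpha=\alpha(\cA)$. Let $v$ be a unit eigenvector of the positive operator $\E P_{\cA\wedge\cR}$ with eigenvalue $\alpha$, and let $\cR'$ be an independent copy of $\cR$. Then
$$\alpha^2=\E\langle P_{\cA\wedge\cR}v,\,P_{\cA\wedge\cR'}v\rangle.$$
For $B\in\cA$ put $e_B=P_{\{B\}\wedge\cR\wedge\cR'}$, and write
$$P_{\{B\}\wedge\cR}=e_B+u_B,\qquad P_{\{B\}\wedge\cR'}=e_B+u'_B.$$
Both $u_B$ and $u'_B$ are projections orthogonal to $e_B$, and $\|u_Bu'_B\|\le\theta$ by Lemma \ref{angle}. Operators attached to different sets $B$ commute. For $\cJ\subseteq\cA$ let
$$U_{\cJ}=\prod_{B\in\cJ}u_B\prod_{B\in\cA\setminus\cJ}e_B,$$
and define $U'_{\cJ}$ likewise using $u'_B$. The $U_{\cJ}$ are mutually orthogonal projections with sum $P_{\cA\wedge\cR}$. Moreover $U_{\cJ}U'_{\cJ'}=0$ if $\cJ\ne\cJ'$, and $\|U_{\cJ}U'_{\cJ}\|\le\theta^{|\cJ|}$. Therefore
$$\alpha^2\le\E\sum_{\cJ}\theta^{|\cJ|}\|U_{\cJ}v\|\,\|U'_{\cJ}v\|\le\E\sum_{\cJ}\theta^{|\cJ|}\|U_{\cJ}v\|^2.$$
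The last step uses $2xy\le x^2+y^2$ and the symmetry between $\cR$ and $\cR'$.

Take $\cB$ independent of $\cR$ and $\cR'$. The probability that $\cJ\cap\cB=\emptyset$ is $\theta^{|\cJ|}$, and
$$\sum_{\cJ\cap\cB=\emptyset}U_{\cJ}=P_{\cB\wedge\cR\wedge\cR'}P_{\cA\wedge\cR}.$$
Averaging over $\cR'$ first, we obtain
$$\alpha^2\le\E\|P_{\cB\wedge\cR\wedge\cR'}P_{\cA\wedge\cR}v\|^2\le\E\big[\alpha(\cB\wedge\cR)\,\|P_{\cA\wedge\cR}v\|^2\big].$$
The random variable $\|P_{\cA\wedge\cR}v\|^2/\alpha$ has mean $1$ and is at most $2$. Taking it as the density of $\cR^*$ proves Claim 1.

\claim{2} Suppose $\alpha(\cA)>1/2$. Then every member of $\cA$ has at least $b$ points. With probability at least $1-2b^2\eta$, at least half of the members of $\cA$ each meet at least $b$ parts of $\cR^*$.

\pfclaim{2} Suppose $i\in B\in\cA$ and $|B|<b$. With probability at least $1-b\eta$ we have $\{i\}\in\cA\wedge\cR$, and then $P_{\cA\wedge\cR}=0$. So $\alpha(\cA)\le b\eta$, a contradiction.

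A set with at least $b$ points meets fewer than $b$ parts of $\cR$ with probability at most $b^2\eta/2$. By Markov's inequality, this happens for more than half of the members of $\cA$ with probability at most $b^2\eta$. Passing to $\cR^*$ at most doubles this probability.

\claim{3} Every family $\cA$ satisfies $\alpha(\cA)\le\frac12+K/(|\cA|+1)$.

\pfclaim{3} Choose $\cA$ to maximize $\alpha(\cA)-K/(|\cA|+1)$, and suppose that the maximum exceeds $1/2$. Put $m=|\cA|$. Then $\alpha(\cA)>1/2$ and $m+1>2K$. Let $m'=|\cB\wedge\cR^*|$. Claim 1 and the choice of $\cA$ give
\begin{equation}\label{contra}
\E\frac{m+1}{m'+1}\ge1.
\end{equation}
A binomial variable $Z$ with parameters $n$ and $1/16$ satisfies $\E(Z+1)^{-1}\le16/(n+1)$. Since $m'\ge|\cB|$, the conditional expectation of $(m+1)/(m'+1)$ given $\cR^*$ is always at most $16$.

Now condition on a value of $\cR^*$ for which the event in Claim 2 occurs. Then $m'\ge bZ$ for such a binomial variable with $n\ge m/2$. If $Z\ge1$ then $bZ\ge b(Z+1)/2$. So the conditional expectation is at most
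$$(m+1)\Big(\theta^n+\frac{32}{b(n+1)}\Big)\le\frac13+\frac{64}{b}\le\frac13+\frac14.$$
The left side of (\ref{contra}) is therefore at most $\frac13+\frac14+32b^2\eta<1$. This contradiction proves Claim 3.

Finally take $\cA=\{I\}$. We may assume $\alpha(\cA)>1/2$. By Claim 2, with probability at least $\frac1{16}\cdot\frac12$ the family $\cB\wedge\cR^*$ has at least $b\ge4K$ members. In that event $\alpha(\cB\wedge\cR^*)\le3/4$ by Claim 3. Claim 1 now gives $\alpha(\{I\})\le1-\frac1{32}\cdot\frac14$.
\end{proof}

\section{The spectral gap of a product of simple groups}

\subsection{Cayley graphs}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following holds. Let $M=T_1\times\dots\times T_k$, where the $T_i$ are non-abelian simple groups of order at most $N$. Then every symmetric probability measure $\mu$ on $M$ satisfies
$$N^{-C}\delta(\mu)\le\gap(\mu)\le2\delta(\mu).$$
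\end{theorem}
\begin{proof}
The upper bound is in Lemma \ref{crude}. Assume $\delta=\delta(\mu)>0$, and put $\gamma=\gap(\mu)$, $\tau=N^7/\delta$ and $\nu=\mu_\tau$. For a set $J$ of coordinates, let $M_J=\prod_{i\in J}T_i$, and let $\mu_J$ and $\nu_J$ be the projections of our measures to $M_J$.

\claim{1} If $1\le|J|\le2$, then $\frac12\le|M_J|\,\nu_J(g)\le2$ for all $g\in M_J$.

\pfclaim{1} We have $\delta(\mu_J)\ge\delta$, so $\gap(\mu_J)\ge N^{-6}\delta$ by Lemma \ref{crude}. The $\ell^2$-distance from $\nu_J$ to the uniform measure is thus at most $e^{-N}$. This is less than $1/(2N^2)$, since $N\ge60$.

Choose a non-trivial irreducible representation $\pi=\pi_1\otimes\dots\otimes\pi_k$ containing a unit eigenvector $v$ of $\mu$ with eigenvalue $1-\gamma$. Let $I=\{i:\pi_i\ne1\}$, and regard $\pi$ as a representation of $M_I$. Let $T=T_{i_0}$ be a factor of $M_I$ of largest order, and fix generators $x,y$ of $T$. Fix an absolute constant $m$ with $30^{-m}\le\eta$, where $\eta$ is as in Theorem \ref{core}.

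Let $a,b,s_1,\dots,s_m$ be independent random elements of $M_I$ with law $\nu_I$. Let $A\subseteq I$ and its partition $\cR$ be as in Lemma \ref{words}. The set $A$ and the identifications of its factors with $T$ depend only on $a$ and $b$. By Claim 1 we have $(a_{i_0},b_{i_0})=(x,y)$, and hence $A\ne\emptyset$, with probability at least $1/(4N^2)$.

\claim{2} Conditional on any $a,b$ with $A\neq\emptyset$, we have $\E\|v-P_{\cR}v\|^2\ge1/128$.

\pfclaim{2} Let $i,j\in A$ be distinct. By Claim 1, the entries $s_{l,i}$ and $s_{l,j}$ are identified with the same element of $T$ with probability at most $2/|T|\le1/30$. These events are independent for $l=1,\dots,m$. So $i$ and $j$ lie in the same part of $\cR$ with probability at most $\eta$. No simple factor of $T^A$ fixes a non-zero vector of $\pi$, and Claim 2 follows from Theorem \ref{core}.

The partition $\cR$ has at most $N^m$ parts. By Lemma \ref{words}, every element of $T^{\cR}$ is a word of length at most $L=N^{3m+9}$ in $a,b,s_1,\dots,s_m$. Hence, when $A\ne\emptyset$,
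$$\|v-P_{\cR}v\|^2\le L^2\Big(\|av-v\|^2+\|bv-v\|^2+\sum_{l=1}^m\|s_lv-v\|^2\Big).$$
Taking expectations and using (\ref{heat}), we get
$$\frac1{4N^2}\cdot\frac1{128}\le L^2(m+2)\cdot2\tau\gamma.$$
Since $m$ is absolute and $\tau=N^7/\delta$, the theorem follows.
\end{proof}

\begin{corollary}\label{cayley}
Let $M$ and $N$ be as in Theorem \ref{main}, with $k\ge2$. The following hold for a suitable absolute constant $C$.
\begin{enumerate}
\item Every symmetric probability measure $\mu$ on $M$ satisfies
$$N^{-C}\min_{|J|=2}\gap(\mu_J)\le\gap(\mu)\le\min_{|J|=2}\gap(\mu_J).$$
\item If $S$ generates $M$, then the uniform measure on $S\cup S^{-1}$ has gap at least $N^{-C}/|S|$. If $S$ is a minimal generating set, the gap is at most $4/|S|$.
\item Let $d\ge8(3\log k+N^2)$. With probability at least $1-1/k$, the Cayley graph defined by $d$ independent uniformly random elements of $M$ and their inverses has gap at least $N^{-C}$.
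\end{enumerate}
\end{corollary}
\begin{proof}
A primitive group has at most two minimal normal subgroups. So every maximal subgroup of $M$ contains all but at most two of the factors, and $\delta(\mu)=\min_{|J|=2}\delta(\mu_J)$.

1. The lower bound follows from this equality, Theorem \ref{main} and Lemma \ref{crude}. The upper bound holds because $M_J$ is a quotient of $M$.

2. Here $\delta(\mu)\ge1/(2|S|)$. If $S$ is minimal, omitting one generator and its inverse shows that $\delta(\mu)\le2/|S|$.

3. There are at most $k^22^{N^2}$ maximal subgroups. By Hoeffding's inequality, a given one contains more than $3d/4$ of the random elements with probability at most $e^{-d/8}$. So $\delta(\mu)\ge1/4$ with probability at least $1-1/k$.
\end{proof}

\subsection{Orbital graphs}

Let $\Gamma$ be an orbital graph of a primitive group $G$ with non-abelian socle $M=T^k$. Fix a vertex $\omega$, put $H=M_\omega$, and let
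$$S_\Gamma=\{g\in M:\omega g\text{ is adjacent to }\omega\}.$$
This set is symmetric and is a union of double cosets of $H$. It generates $M$ because $\Gamma$ is connected. Let $\mu_\Gamma$ be the uniform measure on $S_\Gamma$. The neighbours of $\omega g$ are the vertices $\omega sg$ with $s\in S_\Gamma$. So the normalized adjacency operator of $\Gamma$ is the restriction of convolution by $\mu_\Gamma$ to the left $H$-invariant functions on $M$. In particular $\gap(\Gamma)\ge\gap(\mu_\Gamma)$.

\begin{theorem}\label{orbital}
We have $|T|^{-C}\delta(\Gamma)\le\gap(\Gamma)\le2\delta(\Gamma)$, with $C$ absolute.
\end{theorem}
\begin{proof}
A block $\Delta\neq\Omega$ for $M$ contains at most half of the vertices, and all its vertices have the same number of neighbours outside it. The function $1_\Delta-|\Delta|/|\Omega|$ therefore gives the upper bound.

Let $K<M$. If $H\le K$, then $\omega K$ is a block and $\mu_\Gamma(M\setminus K)\ge\delta(\Gamma)$. Otherwise $K$ contains at most half of each coset $Hs$, so $\mu_\Gamma(M\setminus K)\ge1/2$. Thus $\delta(\mu_\Gamma)\ge\delta(\Gamma)/2$, and Theorem \ref{main} applies.
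\end{proof}

\begin{lemma}\label{formula}
Let $G$ be of simple diagonal type, and let $\{D,Dy\}$ be an edge of $\Gamma$. Then
$$\delta(\Gamma)=\min_{i\ne j}\mu_\Gamma(\{s:s_i\ne s_j\})=\min_O\frac{|\{\{i,j\}\in O:y_i\ne y_j\}|}{|O|},$$
where $O$ ranges over the orbits of $\bar G$ on $2$-element subsets of $\{1,\dots,k\}$. In particular $\delta(\Gamma)\ge2/k$, with equality for $y=(1,\dots,1,t)$.
\end{lemma}
\begin{proof}
A subdirect subgroup of $T^k$ is a product of twisted diagonal subgroups. So the subgroups containing $D$ are the groups $T^{\cR}$, for partitions $\cR$ of $\{1,\dots,k\}$. The maximal ones are defined by a single equation $s_i=s_j$, which gives the first equality. The neighbours of $D$ are the images of $Dy$ and $Dy^{-1}$ under the stabilizer of $D$, which gives the second.

The last statement is clear for $k=2$. For $k\ge3$, each $O$ is the edge set of a connected vertex-transitive graph, of valency $d$ say, so $|O|=kd/2$. By Mader's theorem \cite{Ma} such a graph is $d$-edge-connected. Hence at least $d$ edges have $y_i\ne y_j$, and exactly $d$ do so when $y=(1,\dots,1,t)$.
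\end{proof}

For fixed $T$, the least spectral gap of an orbital graph of a simple diagonal group therefore has order $1/k$. This order is attained by the graphs $\Gamma_0^t$ of \cite{Re}.

\section{Simple diagonal groups of bounded rank}

In this section we remove the dependence on the field. Lemma \ref{words} is too costly for this, and we use two root subgroups in its place. Write
$$u(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad u^-(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix}.$$
The first case in the next proof adapts the counting argument of Sarnak and Xue \cite{SX}.

\begin{lemma}\label{sl2}
There are absolute constants $q_0$ and $c>0$ such that the following holds. Let $q\ge q_0$, let $\Lambda\subseteq\F_q^\times$, and put $K_1=SL_2(q)^\Lambda$. Let $K_0$ be a nilpotent group of class at most $2$, generated by the images of homomorphisms $e,f:(\F_q,+)\to K_0$. In $K_1\times K_0$ put
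$$\mathbf u(t)=\big((u(t))_{\lambda\in\Lambda},\,e(t)\big),\qquad \mathbf v(t)=\big((u^-(\lambda t))_{\lambda\in\Lambda},\,f(t)\big),$$
and let $U=\mathbf u(\F_q)$ and $V=\mathbf v(\F_q)$. Then $\|P_UP_V\|\le1-c$ in every irreducible representation of $K_1\times K_0$ that is non-trivial on $K_1$.
\end{lemma}
\begin{proof}
Write the representation as $\sigma_1\otimes\sigma_0$. We may delete from $\Lambda$ the factors on which $\sigma_1$ is trivial. Put $m=|\Lambda|\ge1$. Then $\dim\sigma_1\ge(q/3)^m$. Also $\dim\sigma_0\le q$, since $e(\F_q)K_0'$ is an abelian subgroup of $K_0$ of index at most $q$.

\underline{\textbf{Case 1, $m\ge8$}} Suppose that $\|P_UP_V\|>1/2$. Put $\ell=4m$ and
$$Y=(qP_U-1)(qP_V-1)=\sum_{t,t'\ne0}\mathbf u(t)\mathbf v(t').$$
Any representation is an orthogonal sum of subspaces of dimension $1$ or $2$ that are irreducible under the pair $P_U,P_V$. On a $1$-dimensional summand $Y$ is real. On a $2$-dimensional summand it has determinant $(q-1)^2$ and trace $q^2\|P_UP_V\|^2-2q+2$. So each eigenvalue of $Y$ is real or has modulus $q-1$. For large $q$, our assumption gives a real eigenvalue of size at least $q^2/10$ on $\sigma_1\otimes\sigma_0$.

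The representation $\mathbb C[K_1]\otimes\sigma_0$ has dimension at most $q^{3m+1}$, and it contains $\sigma_1\otimes\sigma_0$ with multiplicity $\dim\sigma_1$. Take the trace of $Y^\ell$ on it. Since $\ell$ is even, we obtain
\begin{equation}\label{trace}
(q/3)^m(q^2/10)^\ell\le q^{3m+1}(Z+q^\ell).
\end{equation}
Here $Z$ is the number of tuples of non-zero $t_j,t'_j\in\F_q$ for which
$$u(t_1)u^-(zt'_1)\cdots u(t_\ell)u^-(zt'_\ell)=\begin{pmatrix}w_1&w_2\\w_3&w_4\end{pmatrix}\in SL_2(\F_q[z])$$
is congruent to the identity modulo $g=\prod_{\lambda\in\Lambda}(z-\lambda)$.

For a product of this form with any $\ell\ge1$, induction shows that $w_1,w_3$ have degree $\ell$ and $w_2,w_4$ have degree $\ell-1$. So $u(\F_q)$ and $u^-(z\F_q)$ generate their free product, and distinct tuples give distinct matrices. We count the matrices congruent to the identity.

There are at most $q^{\ell-m+1}$ choices for $w_1$. The polynomial
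$$2-w_1-w_4=(w_1-1)(w_4-1)-w_2w_3$$
is divisible by $g^2$, so there are then at most $q^{\ell-2m+1}$ choices for $w_4$. Finally $w_2w_3=w_1w_4-1$ is non-zero of degree less than $2\ell$, so it has at most $4^\ell q$ divisors. Thus $Z\le4^\ell q^{2\ell-3m+3}$. Now (\ref{trace}) gives $q^{m-4}\le2(3\cdot40^4)^m$. As $m\ge8$, this is false for $q$ larger than an absolute constant.

\underline{\textbf{Case 2, $m\le7$}} Fix $\lambda\in\Lambda$, and call an element \textit{short} if it is a word of absolutely bounded length in $U\cup V$. Every element of $SL_2(q)$ is the $\lambda$-component of a short element.

For each of the other direct factors there is a short element that is trivial in that factor and non-central at $\lambda$. For $K_0$, take $[[\mathbf u(1),\mathbf v(1)],\mathbf u(1)]$. For $\lambda'\in\Lambda\setminus\{\lambda\}$, take $xyx(yxy)^{-1}$, where $x=\mathbf u(1)$ and $y=\mathbf v(-1/\lambda')$. This works because the matrices
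$$u(1)u^-(t)u(1)=\begin{pmatrix}1+t&2+t\\t&1+t\end{pmatrix},\qquad u^-(t)u(1)u^-(t)=\begin{pmatrix}1+t&1\\2t+t^2&1+t\end{pmatrix}$$
are equal for $t=-1$, and are not proportional otherwise.

Given two short elements that are non-central at $\lambda$, the simplicity of $PSL_2(q)$ lets us conjugate one by a short element so that their commutator is non-central at $\lambda$. Repeating this, we get a short non-central element of the direct factor indexed by $\lambda$. The group $PSL_2(q)$ has covering number $3$ (see \cite{AH}), and $-1$ is a square in $SL_2(q)$. So every element of this factor is short, of length at most $L$ say.

The factor fixes no non-zero vector. Hence unit vectors $v$ and $v'$ fixed by $U$ and $V$ respectively satisfy $2L\|v-v'\|\ge\sqrt2$. This gives $\|P_UP_V\|\le1-1/(4L^2)$.
\end{proof}

For the rest of the section, $T$ is a simple group of Lie type over $\F_q$, of rank at most $r$, and is not a Suzuki or Ree group.

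\begin{lemma}\label{root}
There are an embedding $x:(\F_q,+)\to T$ with image $X$, and a function $\lambda:T\to\F_q$, with the following properties.
\begin{enumerate}
\item If $\lambda(g)\ne0$, there is a homomorphism $\iota_g:SL_2(q)\to T$ sending $u(t)$ to $x(t)$ and $u^-(\lambda(g)t)$ to $gx(t)g^{-1}$ for all $t$.
\item If $\lambda(g)=0$, then $\langle X,gXg^{-1}\rangle$ is nilpotent of class at most $2$.
\item If $g\ne g'$ and $q$ is large in terms of $r$, then $\lambda(agb)=\lambda(ag'b)$ for at most a quarter of the pairs $(a,b)\in T^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $T=\mathbf G(\F_q)/Z$, where $\mathbf G$ is a simply connected simple algebraic group defined over $\F_q$ and $Z$ is the centre of $\mathbf G(\F_q)$. Fix a Borel subgroup and a maximal torus in it, both defined over $\F_q$, and let $\beta$ be the highest root. There is a homomorphism $SL_2\to\mathbf G$ over $\F_q$ sending $u(t)$ and $u^-(t)$ to root elements $x_\beta(t)$ and $x_{-\beta}(t)$. Let $e_{\pm\beta}$ be the corresponding root vectors in the Lie algebra, and let $\phi$ be the functional giving the coefficient of $e_{-\beta}$. Put $x(t)=x_\beta(t)$ and $\lambda(g)=\phi(\operatorname{Ad}(g)e_\beta)$.

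The unipotent radical of the Borel subgroup centralizes $X$ and fixes $e_\beta$ and $\phi$. By the Bruhat decomposition, it is enough to prove 1 and 2 when $g$ normalizes the torus. Then $g$ sends $\beta$ to a long root $\beta'$. If $\beta'=-\beta$, then $\lambda(g)\ne0$ and $gx(t)g^{-1}=x_{-\beta}(\lambda(g)t)$. Otherwise $\lambda(g)=0$, and the conclusion of 2 follows from the Chevalley commutator formula.

The $\mathbf G$-module generated by $e_\beta$ has an irreducible quotient of highest weight $\beta$. The functional $\phi$ factors through this quotient, and $T$ acts faithfully on it. The translates of $e_\beta$ span the quotient and the translates of $\phi$ span its dual. So $\lambda(agb)-\lambda(ag'b)$ is a non-zero regular function of $(a,b)\in\mathbf G\times\mathbf G$, of degree bounded in terms of $r$. By the Lang--Weil estimates it vanishes at a proportion $O_r(1/q)$ of the $\F_q$-points. This proves 3.
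\end{proof}

\begin{theorem}\label{rank}
There is a constant $c(r)>0$ such that every orbital graph $\Gamma$ of a primitive group of simple diagonal type with socle $T^k$ satisfies $\gap(\Gamma)\ge c(r)\delta(\Gamma)$.
\end{theorem}
\begin{proof}
By Theorem \ref{orbital} we may assume that $q$ is large in terms of $r$. Put $\mu=\mu_\Gamma$, $\gamma=\gap(\mu)$ and $\tau=3/\delta(\Gamma)$. We may assume $\gamma<1$. Let $v$ be a unit eigenvector of $\mu$ with eigenvalue $1-\gamma$ in a non-trivial irreducible representation of $T^k$. Since $\mu$ is bi-invariant under $D$, the vector $v$ is fixed by $D$. Let $I$ be the set of factors that act non-trivially, and regard the representation as one of $T^I$.

\claim{1} If $y$ has law $\mu_\tau$ and $i\ne j$, then $y_i=y_j$ with probability at most $1/2$.

\pfclaim{1} Write $y$ as a product of a Poisson number of independent steps $s$ with law $\mu$, multiplied on the left. Steps with $s_i=s_j$ do not affect whether $y_i=y_j$. By Lemma \ref{formula}, the probability that all steps are of this kind is at most $e^{-3}$.

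Otherwise condition on the positions of the steps with $s_i\ne s_j$, and on all steps before the last of them. At that last step, $s_i^{-1}s_j$ is non-trivial and its law is invariant under conjugation. So it takes the one value that makes $y_i=y_j$ with probability at most $1/3$. Claim 1 follows.

\claim{2} Let $y\in T^I$, and let $\cR$ be the partition of $I$ according to the value of $\lambda(y_i)$. Then $\|v-P_{\cR}v\|\le C_r\|yv-v\|$, where $C_r$ depends only on $r$.

\pfclaim{2} Put $\epsilon=\|yv-v\|$. Let $\Lambda$ be the set of non-zero values $\lambda(y_i)$, and let $I_0=\{i:\lambda(y_i)=0\}$. Map $K_1=SL_2(q)^\Lambda$ to $T^{I\setminus I_0}$ by sending $(h_\lambda)$ to the element with $i$-th entry $\iota_{y_i}(h_{\lambda(y_i)})$. Let $e(t)=x(t)_{I_0}$ and $f(t)=ye(t)y^{-1}$, and let $K_0\le T^{I_0}$ be the group generated by these elements.

By Lemma \ref{root} we are in the setting of Lemma \ref{sl2}, with $\mathbf u(t)$ acting as $x(t)_I$ and $\mathbf v(t)$ as $yx(t)_Iy^{-1}$. So $U$ fixes $v$, and each element of $V$ moves $v$ by at most $2\epsilon$. The vector $v_1=v-P_{K_1}v$ is fixed by $U$, and therefore
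$$2\epsilon\ge\|v_1-P_Vv_1\|\ge c\|v_1\|.$$
Hence each element of $K_1$ moves $v$ by at most $4\epsilon/c$.

Let $X^{\cR}$ be the group of elements of $T^{\cR}$ with all entries in $X$. Each of its elements is the product of some $x(t)_I$ and an element of the image of $K_1$. So it moves $v$ by at most $4\epsilon/c$. By Theorem \ref{known}(3), $T$ is a product of $O_r(1)$ conjugates of $X$. Therefore $T^{\cR}$ is a product of $O_r(1)$ conjugates of $X^{\cR}$ by elements $t_I$, and these elements fix $v$. This proves Claim 2.

Now let $y$ have law $\mu_\tau$, and let $a,b\in T$ be uniform, all three being independent. Partition $I$ according to the value of $\lambda(ay_ib)$. By Claim 1 and Lemma \ref{root}(3), two distinct points lie in the same part with probability at most $3/4$. Fix an absolute constant $m$ with $(3/4)^m\le\eta$. Let $\cR_1,\dots,\cR_m$ be independent copies of this partition, and put $\cR=\cR_1\wedge\dots\wedge\cR_m$.

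The elements $a_Iyb_I$ and $y$ move $v$ by the same amount. So Theorem \ref{core}, Lemma \ref{angle}, Claim 2 and (\ref{heat}) give, in turn,
$$\frac1{128}\le\E\|v-P_{\cR}v\|^2\le16^m\sum_{l=1}^m\E\|v-P_{\cR_l}v\|^2\le16^mm\,C_r^2\cdot2\tau\gamma.$$
Since $\gap(\Gamma)\ge\gamma$ and $\tau=3/\delta(\Gamma)$, the proof is complete.
\end{proof}

\section{Upper bound on the diameter}

For fixed $T$, a spectral gap of order $1/k$ only gives a diameter bound of order $k^2$. We obtain the right order by a direct argument. It uses a tour of a spanning tree, as in the usual computation of word length in a lamplighter group.

\begin{theorem}\label{diameter}
Let $M=T_1\times\dots\times T_k$, where the $T_i$ are non-abelian simple groups of order at most $N$, and let $S$ generate $M$. Then every element of $M$ is a word of length at most $N^{14}k$ in $S$.
\end{theorem}
\begin{proof}
Let $T$ be a factor of largest order. Choose words $a,b$ in $S$, of length less than $N$, whose components in $T$ generate it. Let $A\ne\emptyset$ be the corresponding set in Lemma \ref{words}. We show that every element of the normal subgroup $T^A$ has length at most $N^{14}|A|$. The theorem then follows by induction on $k$, applied to $M/T^A$.

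Each $s\in S$ partitions $A$ according to the value of $s_i\in T$. Let $\mathcal F$ consist of $A$ and the parts of all these partitions. By Lemma \ref{words}, each $t_R$ with $t\in T$ and $R\in\mathcal F$ has length at most $L=N^{12}$. Since $S$ generates $M$, the sets in $\mathcal F$ separate the points of $A$.

Let $h\in T$ be an involution. By the Baer--Suzuki theorem, $h$ inverts an element $x$ of odd prime order $p$. For $f:A\to\F_p$ write $x^f=(x^{f(i)})_{i\in A}$.

\claim{1} Every element $x^f$ has length at most $3|A|L$.

\pfclaim{1} For $R\in\mathcal F$, let $\epsilon_R:A\to\F_p$ be $-1$ on $R$ and $1$ elsewhere. Conjugation by $h_R$ sends $x^f$ to $x^{\epsilon_Rf}$. The functions $\epsilon_R$ generate the algebra $\F_p^A$. So a proper subspace containing the constant function $1$ is not closed under multiplication by all of them.

We can therefore build a basis $f_1=1,f_2,\dots,f_{|A|}$ of $\F_p^A$ in which each $f_j$ with $j>1$ equals $\epsilon_Rf_l$ for some $l<j$ and $R\in\mathcal F$. Join $f_j$ to $f_l$ by an edge labelled $R$. This gives a tree.

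Write $f=\sum_jc_jf_j$, and take a closed walk from $f_1$ that crosses every edge twice. Write down $h_R$ at each crossing of an edge labelled $R$, and write down $(x^{c_j})_A$ at the first visit to $f_j$. The $h_R$ are commuting involutions. Those written before the first visit to $f_j$ have a product which conjugates $x_A$ to $x^{f_j}$, and the product of all of them is $1$. So the resulting word equals $\prod_jx^{c_jf_j}=x^f$. It has fewer than $3|A|$ factors, which proves Claim 1.

Any non-empty proper subset of $T$ becomes strictly larger when multiplied by a suitable conjugate of $\langle x\rangle$. So $T$ is a product of at most $N$ such conjugates. It follows that $T^A$ is a product of at most $N$ conjugates of $\langle x\rangle^A$ by elements $t_A$. Every element of $T^A$ thus has length at most $N(3|A|+2)L\le N^{14}|A|$.
\end{proof}

\begin{corollary}\label{orbdiam}
Let $G$ be a primitive group with non-abelian socle $T^k$. Then $orbdiam(G)\le|T|^{14}k$. If $G$ is of twisted wreath type, then also $orbdiam(G)\ge k$.
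\end{corollary}
\begin{proof}
For the upper bound, apply Theorem \ref{diameter} to the generating set $S_\Gamma$ of each orbital graph $\Gamma$. In the twisted wreath case $T^k$ is regular, so $\Gamma$ is the Cayley graph of $S_\Gamma$. Choose $\Gamma$ so that $S_\Gamma$ contains a non-trivial element of the first factor. Then every element of $S_\Gamma$ lies in a single factor, and the diameter is at least $k$.
\end{proof}

\end{document}
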